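# The K-theory of ℓ^p Roe algebras as a function of p

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every metric space X of bounded geometry we construct canonical maps K_*(B^p(X)) → K_*(B^q(X)), 2 ≤ q ≤ p < ∞, between the K-groups of its ℓ^p Roe algebras. They commute with assembly, and their direct limit as p ↓ 2 is the K-theory of the Roe C*-algebra. Hence the coarse Novikov conjecture holds for X if and only if its ℓ^p version holds for all p ≠ 2. We then construct one space for which none of these maps with q < p is surjective, so that K-theory depends on p in this canonical sense. Finally, we show that the ℓ^p coarse Novikov conjecture is false for every 1 < p < ∞.

## 1. Introduction

Throughout, X is a discrete metric space of bounded geometry and 1 < p < ∞. The ℓ^p Roe algebra B^p(X) is the norm closure of the finite propagation operators on ℓ^p(X; ℓ^p) with compact entries. Thus B²(X) = C*(X). There is an assembly map

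$$\mu_p: KX_*(X)\to K_*(B^p(X))$$

from coarse K-homology. The *ℓ^p coarse Novikov conjecture* [SW, Conjecture 5] says that μ_p is injective. The *ℓ^p coarse Baum–Connes conjecture* says that it is bijective.

### Previous results

- Shan and Wang [SW] proved that μ_p is injective if X coarsely embeds in a Hadamard manifold.
- Zhang and Zhou [ZZ] proved that μ_p is bijective if X has finite asymptotic dimension. They asked whether K_*(B^p(X)) is always independent of p. Chung and Li [CL, Question 3.1] asked the same for uniform Roe algebras.
- Wang, Xie, Yu and Zhu [WXYZ], together with Guo, Luo and Wang [GLW], proved that μ_p is bijective if X coarsely embeds in some ℓ^q.
- Chung and Nowak [CN] showed that μ_p is not surjective for certain expanders.
- OpenAI [OAI] recently constructed a space for which μ_2 is not injective.

The positive results redo a C*-algebraic proof in ℓ^p under a geometric hypothesis. To my knowledge, no comparison between K_*(B^p(X)) and K_*(C*(X)) was known for general X. No dependence on p ∈ (1, ∞) was known either.

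### New results

Transposition identifies B^p(X) with the opposite algebra of B^{p'}(X), where 1/p + 1/p' = 1. The same holds for localization algebras. So the conjectures for p and p' are equivalent, and it suffices to compare exponents that are at least 2.

Let B^{p,q}(X) be the Roe algebra formed with the norm max(‖T‖_p, ‖T‖_q). It maps to both B^p(X) and B^q(X).

**Theorem A.** For every X and all 2 ≤ q ≤ p < ∞ there is a homomorphism

$$c_{p,q}:K_*(B^p(X))\to K_*(B^q(X)),$$

natural for coarse maps, with the following properties.

1. c_{q,r} c_{p,q} = c_{p,r}. For z ∈ K_*(B^{p,q}(X)), the map c_{p,q} sends the image of z in K_*(B^p(X)) to its image in K_*(B^q(X)).
2. c_{p,q} μ_p = μ_q.
3. The maps c_{p,2} induce an isomorphism
$$\varinjlim_{p\downarrow 2}K_*(B^p(X))\cong K_*(C^*(X)).$$

**Corollary B.** For every X, the kernels of μ_p increase as p ↓ 2, and their union over p > 2 is ker μ_2. Hence the following are equivalent, both integrally and rationally:

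- the classical coarse Novikov conjecture for X;
- the ℓ^p coarse Novikov conjecture for X, for all 1 < p < ∞;
- the ℓ^p coarse Novikov conjecture for X, along some sequence p ↓ 2.

Also, if μ_p is bijective along a sequence p ↓ 2, then μ_2 is bijective.

This is immediate from parts 2 and 3 of Theorem A. It reduces the theorem of [SW] to its case p = 2 [SW07]. It also gives the ℓ^p coarse Novikov conjecture wherever the classical one is known, for example for spaces coarsely embeddable in Banach spaces with property (H) [CWY] and for graphs of large girth [WY]. Conversely, the ℓ^p conjectures near p = 2 imply every geometric consequence of the classical conjecture. Both [SW] and [CN] note that no such applications were known.

**Theorem C.** There is a space X of bounded geometry for which the subgroups

$$\operatorname{im}c_{p,2}\subset K_0(C^*(X)),\qquad 2\le p<\infty,$$

are pairwise distinct, even after tensoring with ℚ. In particular, for all 2 ≤ q < p < ∞, neither c_{p,q} nor K_0(B^{p,q}(X)) → K_0(B^q(X)) is surjective.

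This answers the question of Zhang and Zhou negatively for the canonical maps. The classes we use lie in the uniform Roe algebra, so the last map also fails to be surjective for uniform Roe algebras. I do not claim that the groups are non-isomorphic as abstract groups.

**Theorem D.** There are a space X of bounded geometry and a class x ∈ KX_1(X) of infinite order with μ_p(x) = 0 for every 1 < p < ∞.

So Conjecture 5 of [SW] fails for every p. Theorem D is a supplement to the main results: its geometric ingredients are those of [OAI].

## 2. Preliminaries

### Matrices

Put I = X × ℕ, and call {x} × ℕ the fibre over x. Let 𝒞 be the algebra of I × I matrices T of finite propagation such that each block T(x,y) has finitely many nonzero entries. No boundedness is assumed. The *completion of 𝒞 for a norm* means the completion of the subalgebra on which that norm is finite.

If T has propagation at most R, the Schur test gives

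$$\|T\|_p\le C_R\sup_{x,y}\|T(x,y)\|_p. \tag{2.1}$$

A compact operator on ℓ^p is the norm limit of its finite corners. So B^p(X) and B^{p,q}(X) are completions of 𝒞.

Other index sets with countable fibres over X will be placed inside I fibre by fibre. Such choices do not affect K-theory. More generally, if V and W are bounded, have finite propagation and satisfy WV = 1, then T ↦ VTW does not change K-classes; see the proof of [ZZ, Lemma 2.8].

### Assembly

The map μ_p is evaluation at zero on the direct limit of the groups K_*(B^p_L(P_R X)). Here P_R X is the Rips complex and B^p_L is the localization algebra.

Let B_L^{p,p'} be the localization algebra for the norm max(‖·‖_p, ‖·‖_{p'}). By [ZZ, Propositions 5.18–5.20], the maps from B_L^{p,p'} to B_L^p and to B_L^2 are isomorphisms on K-theory for finite-dimensional complexes. This identifies the domain of μ_p with KX_*(X). With the Riesz–Thorin theorem, it gives the following.

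**(Z)** For p ≥ 2 there is a map KX_*(X) → K_*(B^{p,p'}(X)) whose composition with the map to K_*(B^q(X)) is μ_q, for every q ∈ [p', p].

### K-theory

We use two standard facts about Banach algebras.

First, K-theory commutes with direct limits along contractive homomorphisms.

Second, let φ, ψ: A → E be bounded homomorphisms whose difference takes values in a closed ideal J. Such a *quasi-homomorphism* induces a map [φ,ψ]: K_*(A) → K_*(J). This construction is natural, additive under direct sums, and invariant under pointwise norm-continuous homotopies. It gives φ_* − ψ_* when φ and ψ both take values in J.

### A swindle

Fix I_0 ⊂ I. A *frame* is a pair (V,W) of matrices of sizes I × I_0 and I_0 × I with WV = 1. We require that both have propagation zero and finitely many nonzero entries in each row and column.

**Lemma 2.1.** Let 𝒟 ⊂ 𝒞 be a normed algebra of matrices supported on I_0 × I_0, with completion A. Let (V_k, W_k), 0 ≤ k ≤ ∞, be frames, and put φ_k(T) = V_k T W_k. Assume:

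- (a) sup_k ‖φ_k(T)‖_q ≤ C‖T‖ for T ∈ 𝒟;
- (b) sup_{k<∞} (‖V_k W_{k+1}‖_q + ‖V_{k+1} W_k‖_q) < ∞;
- (c) each column of V_k equals the corresponding column of V_∞ for large k, and likewise for the rows of W_k.

Then φ_0 and φ_∞ induce the same map K_*(A) → K_*(B^q(X)).

*Proof.* For θ ∈ [0, π/2], with the convention ∞ + 1 = ∞, put

$$\varphi_k^\theta(T)=\begin{pmatrix}\cos\theta\,V_k\\ \sin\theta\,V_{k+1}\end{pmatrix}T\begin{pmatrix}\cos\theta\,W_k& \sin\theta\,W_{k+1}\end{pmatrix}.$$

These are homomorphisms. We have

$$V_kTW_{k+1}=\varphi_k(T)V_kW_{k+1},\qquad V_{k+1}TW_k=V_{k+1}W_k\varphi_k(T).$$

So by (a) and (b) they are bounded and Lipschitz in θ, uniformly in k.

The sums ⊕_{k<∞} φ_k^θ and ⊕_{k<∞} φ_∞^θ take values in the closure of all bounded finite propagation operators. The Roe algebra is an ideal in that closure. By (c), for T ∈ 𝒟 the difference of the two sums has finitely many nonzero entries in each block. We therefore have a homotopy of quasi-homomorphisms, and its endpoints give

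$$\Big[\bigoplus_{k\ge0}\varphi_k,\ \bigoplus_{k\ge0}\varphi_\infty\Big]=\Big[\bigoplus_{k\ge1}\varphi_k,\ \bigoplus_{k\ge1}\varphi_\infty\Big].$$

By additivity, the two sides differ by (φ_0)_* − (φ_∞)_*. ∎

## 3. The comparison maps

A bounded matrix on ℓ^p becomes bounded on ℓ² after a suitable diagonal conjugation, and diagonal conjugation preserves propagation. We show that the choice of conjugation does not matter in K-theory.

A *weight* is a function w: I → (0, ∞). Put ‖T‖_{q,w} = ‖wTw^{-1}‖_q.

**Lemma 3.1.** Let v and w be weights, and let A be the completion of 𝒞 for max(‖·‖_{q,v}, ‖·‖_{q,w}). Then T ↦ vTv^{-1} and T ↦ wTw^{-1} induce the same map K_*(A) → K_*(B^q(X)).

*Proof.* Put h_k = min(w, 2^k v) and h_∞ = w. Split a finitely supported vector as f = f_1 + f_2, where f_1 is its restriction to {w ≤ 2^k v}. Then

$$\|h_kTf\|_q\le\|wTf_1\|_q+\|2^kvTf_2\|_q\le2\|T\|_A\|h_kf\|_q .$$

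Also 1 ≤ h_{k+1}/h_k ≤ 2, and h_k(i) = w(i) for large k. So Lemma 2.1 applies to the frames (h_k, h_k^{-1}). It shows that w and min(v,w) induce the same map. By symmetry, so do v and min(v,w). ∎

Fix p > 2. A *density* is a function ν: I → {1, 1/2, 1/4, …} with Σ ν(i) ≤ 1. It determines weights w_q = ν^{1/q − 1/p} for 2 ≤ q ≤ p. Note that ‖T‖_{q,w_q} is the norm of ν^{-1/p} T ν^{1/p} on L^q(I, ν).

The next lemma is a version of the change of density theorem of Johnson and Jones [JJ].

**Lemma 3.2.** Let T_1, T_2, … be contractions on ℓ^p(I). There is a density such that ‖T_k‖_{q,w_q} ≤ 2^{k+1} for all k and all q ∈ [2,p].

*Proof.* Let ρ = p/(p−2) be the exponent conjugate to p/2. Let K be the positive part of the unit ball of ℓ^ρ(I), which is weakly compact and convex.

Apply a contraction T to Σ g_j f_j, where the g_j are independent complex Gaussians, and take p-th moments. This gives the Marcinkiewicz–Zygmund inequality

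$$\Big\|\sum_j|Tf_j|^2\Big\|_{p/2}\le\Big\|\sum_j|f_j|^2\Big\|_{p/2}.$$

Fix u ∈ K. As (f_j) ranges over finite families, the functions

$$v\mapsto\sum_j\big(\langle|f_j|^2,v\rangle-\langle|Tf_j|^2,u\rangle\big)$$

form a convex cone of continuous affine functions on K. By the inequality above, each has a nonnegative maximum. The minimax theorem therefore gives v(T,u) ∈ K with

$$\langle|Tf|^2,u\rangle\le\langle|f|^2,v(T,u)\rangle\quad\text{for all }f.$$

Choose a strictly positive u_0 ∈ K and set

$$u_{n+1}=\sum_{k\ge1}2^{-k}v(T_k,u_n),\qquad u=\sum_{n\ge0}2^{-n-1}u_n\in K.$$

Then ⟨|T_k f|², u⟩ ≤ 2^{k+1}⟨|f|², u⟩.

Let ν be u^ρ rounded down to a power of 1/2. Then u/2 ≤ w_2² ≤ u, which gives the claim for q = 2. The claim for q = p is trivial. The remaining cases follow from Riesz–Thorin on L^q(ν). ∎

**Corollary 3.3.** Given finitely many ‖·‖_p-Cauchy sequences in 𝒞, there is a density for which each has a subsequence that is Cauchy for sup_{2≤q≤p} ‖·‖_{q,w_q}.

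*Proof.* Pass to subsequences so that, when all their increments are interleaved in one list, the k-th has norm at most 8^{-k}. Apply Lemma 3.2 to the normalized initial terms and increments. ∎

### Definition of c_{p,q}

Put c_{p,p} = id, and let q < p. For a weight w, let A_w = A_w^{p,q} be the completion of 𝒞 for max(‖·‖_p, ‖·‖_{q,w}). It is an algebra of matrices. There are contractive homomorphisms

$$i_w:A_w\to B^p(X),\quad T\mapsto T,\qquad\qquad a_w:A_w\to B^q(X),\quad T\mapsto wTw^{-1},$$

and i_w is injective.

A class y ∈ K_*(B^p(X)) is described by finitely many elements of B^p(X): the entries of an idempotent, or of an invertible and its inverse. By Corollary 3.3 these lie in some A_w. Hence y = (i_w)_* z for some z ∈ K_*(A_w). Define

$$c_{p,q}(y)=(a_w)_*z. \tag{3.1}$$

**This is well defined.** Suppose that z_j ∈ K_*(A_{v_j}), j = 0, 1, both map to y. Choose representatives of z_0 and z_1. Their equality in K_*(B^p(X)) is witnessed by finitely many further elements. For K_0 these are the entries of a stable similarity and its inverse. For K_1 they are the entries of b_1, …, b_m in a stable identity u_0 = e^{b_1}⋯e^{b_m} u_1.

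Approximate all these elements by sequences in 𝒞. For the representative of z_j, choose sequences that converge in A_{v_j}. Apply Corollary 3.3 and put w = w_q.

The representative of z_j now defines a class z_j' over the completion of 𝒞 for the three norms ‖·‖_p, ‖·‖_{q,v_j} and ‖·‖_{q,w}. By Lemma 3.1,

$$(a_{v_j})_*z_j=(a_w)_*z_j'.$$

The witnessing identities hold in A_w, because i_w is injective. So z_0' and z_1' have the same image in K_*(A_w), and (3.1) is independent of all choices.

### Proof of Theorem A, parts 1 and 2

Choosing one weight for two classes shows that c_{p,q} is additive. A coarse map is covered by an injection of index sets, and weights extend along injections. This gives naturality.

For transitivity, choose a density so that a representative e of y is a limit of elements of 𝒞 in all the norms ‖·‖_{q,w_q}. Then w_q e w_q^{-1} is defined over A^{q,r}_{w_r/w_q}. So c_{q,r} c_{p,q}(y) and c_{p,r}(y) are both represented by w_r e w_r^{-1}.

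The rest of part 1 is (3.1) with w = 1. Part 2 follows from part 1 and (Z), since B^{p,p'}(X) maps to B^{p,q}(X). ∎

## 4. Continuity at p = 2

We prove part 3 of Theorem A. The difficulty is that the blocks of an operator have unbounded size. So a bound on ℓ² gives no bound on ℓ^q, however close q is to 2. We handle this by deforming the norm on the fibres from ℓ^p to ℓ² through complemented subspaces of L^p. The last space in the deformation is the Rademacher subspace, which is also used in [GLW].

**Rosenthal's theorem** [R]. Let p > 2. Let f_1, …, f_m be independent symmetric {0, ±1}-valued random variables with ℙ(f_i ≠ 0) = α_i > 0. Then

$$\Big\|\sum a_if_i\Big\|_p\asymp\max\Big\{\Big(\sum|a_i|^p\alpha_i\Big)^{1/p},\Big(\sum|a_i|^2\alpha_i\Big)^{1/2}\Big\},$$

and the orthogonal projection onto the span of the f_i is bounded on L^p. All constants depend only on p.

### The deformation

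For n: X → ℕ let I_n = {(x,j) : j ≤ n(x)}. Let 𝒞_n consist of the matrices in 𝒞 supported on I_n × I_n. Then 𝒞 is the directed union of the 𝒞_n.

Fix p > 2, a density ν, and n. Let T ∈ 𝒞_n act on L^q(I_n, ν) as ν^{-1/p} T ν^{1/p}. Write |T|_q = ‖T‖_{q,w_q} for the norm of this operator.

For x ∈ X define a finite set with its uniform probability measure,

$$\Omega_x=\prod_{i\in I_n\text{ over }x}\big(\{\pm1\}\times\{1,\dots,1/\nu(i)\}\big),$$

and let Ω = ⊔_x Ω_x. Write (ε_i, m_i) for the i-th coordinate. For 0 ≤ k ≤ ∞ put

$$f_i^k=\varepsilon_i\,1_{\{m_i\le2^k\}},\qquad \alpha_i^k=\min(1,2^k\nu(i)),\qquad U_k\delta_i=(\nu(i)/\alpha_i^k)^{1/2}f_i^k.$$

Each U_k is an isometry L²(I_n, ν) → L²(Ω) of propagation zero.

For a vector a supported in one fibre, Rosenthal's theorem gives

$$\|U_ka\|_p\asymp\max\big\{2^{-k(1/2-1/p)}\|a\|_{L^p(\nu)},\ \|a\|_{L^2(\nu)}\big\}. \tag{4.1}$$

Indeed, the first sum in Rosenthal's formula equals

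$$\sum_i|a_i|^p\nu(i)\max(2^{-k},\nu(i))^{p/2-1},$$

and Σ|a_i|^p ν(i)^{p/2} ≤ ‖a‖^p_{L²(ν)}. For k = 0, the right side of (4.1) is ‖a‖_{L^p(ν)}, because ν has mass at most 1. For k = ∞, it is ‖a‖_{L²(ν)}.

Put U_{-1} = 1 and φ_k(T) = U_k T U_k^* for −1 ≤ k ≤ ∞. For each q, normalizing point masses identifies L^q(I_n, ν) and L^q(Ω) with coordinate subspaces of ℓ^q(I). The φ_k are then given by frames that satisfy condition (c) of Lemma 2.1.

By (4.1), (2.1) and the uniform L^p bound on the projections U_k U_k^*, we have:

- (i) ‖φ_k(T)‖_2 = |T|_2.
- (ii) If |T|_2 < ∞, then ‖φ_∞(T)‖_p < ∞. If also |T|_p < ∞, then sup_k ‖φ_k(T)‖_p < ∞.
- (iii) The operators U_k U_{k+1}^* and U_{k+1} U_k^*, for −1 ≤ k < ∞, are uniformly bounded on L² and L^p, and hence on L^q for 2 ≤ q ≤ p.

Let ℰ = {T ∈ 𝒞_n : |T|_2 < ∞} and 𝒟 = {T ∈ ℰ : |T|_p < ∞}. For 2 ≤ q ≤ p define three Banach algebras:

- D'_q is the completion of 𝒟 for max(|T|_2, |T|_q);
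- D_q is the completion of 𝒟 for max(|T|_2, sup_k ‖φ_k(T)‖_q);
- E_q is the completion of ℰ for max(|T|_2, ‖φ_∞(T)‖_q).

By (i), (ii) and Riesz–Thorin, each of these norms is finite and decreases to |T|_2 as q ↓ 2. Continuity of K-theory gives

$$\varinjlim_{q\downarrow2}K_*(D_q)=\varinjlim_{q\downarrow2}K_*(D'_q)=K_*(D_2),\qquad \varinjlim_{q\downarrow2}K_*(E_q)=K_*(E_2). \tag{4.2}$$

As n varies, the algebras D'_p have dense union in A^{p,2}_{w_2}. The algebras E_2, conjugated by w_2, have dense union in C*(X).

### Surjectivity

Fix any p > 2 and any density. A class in K_*(C*(X)) comes from K_*(E_2) for some n. By (4.2) it comes from some z ∈ K_*(E_q) with q > 2.

The homomorphism φ_∞ maps E_q into A_w^{q,2}, where w converts the L^q normalization of the point masses of Ω into the L² normalization. On L², φ_∞ is conjugation by an isometry of propagation zero. So (3.1) shows that c_{q,2}((φ_∞)_* z) is the given class.

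### Injectivity

Suppose that c_{p,2}(y) = 0. Choose ν and n so that y comes from some y' ∈ K_*(D'_p). After enlarging n, we may assume that y' vanishes in K_*(E_2).

By (4.2), for q > 2 close enough to 2, the image of y' in K_*(D'_q) lifts to a class z ∈ K_*(D_q) that vanishes in K_*(E_q). By (iii), Lemma 2.1 applies to D_q and the sequence φ_{-1}, φ_0, φ_1, …. Therefore

$$c_{p,q}(y)=(\varphi_{-1})_*z=(\varphi_\infty)_*z=0,$$

because φ_∞ factors through E_q. This completes the proof of Theorem A. ∎

## 5. Dependence on p

We build expanders with an isolated cluster of eigenvalues near a chosen number t. The corresponding spectral projection is detected by a representation π_t of a free group. For large p, this representation can be deformed to the regular representation compatibly with the ℓ^p norm. So the resulting invariant vanishes on every ℓ^p class.

Fix 2 < r < p_0 < p. Let d = ℓ + 1, where ℓ ≡ 1 (mod 4) is a prime that is sufficiently large in terms of r and p_0. Put

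$$t=d^{-1/p_0}.$$

Let Γ be the free group of rank d/2, with its standard symmetric generating set S.

### 5.1 The graphs

We use three published results.

- **Lubotzky–Phillips–Sarnak** [LPS]. There are finite quotients Z_n of Γ, with |Z_n| → ∞, whose Cayley graphs are d-regular and have girth at least c_d log|Z_n|, where c_d > 0. Their adjacency operators have norm at most 2√d on the orthogonal complement of the constants.
- **Bilu–Linial** [BL, Lemma 3.3]. Let H be a real symmetric matrix with zero diagonal and with rows of ℓ¹ norm at most b. Suppose that |⟨H1_U, 1_V⟩| ≤ α√(|U||V|) for all disjoint U and V, where α ≤ b. Then ‖H‖_2 = O(α(1 + log(b/α))).
- **Bonami** [Bo]. For q ≥ 2, a homogeneous Walsh polynomial f of degree j on {±1}^m satisfies ‖f‖_{L^q} ≤ (q−1)^{j/2} ‖f‖_{L²}.

Put m = m_n = ⌈(log|Z_n|)²⌉. Give each edge e of Z_n a label c(e) ∈ {±1}^m. Let Γ act on Y_n = Z_n × {±1}^m by

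$$\gamma(z,\sigma)=(\gamma z,\ c(\{z,\gamma z\})\,\sigma),\qquad\gamma\in S.$$

The Schreier graph Y_n covers Z_n, so its girth tends to infinity. Write

$$M_n=\frac1d\sum_{\gamma\in S}\gamma,\qquad \xi(z,\sigma)=\sigma/\sqrt m\in\mathbb R^m .$$

Let Π_j be the orthogonal projection onto the functions that are constant in z and homogeneous of degree j in σ. The operator N_n = Σ_j t^j Π_j is a Markov operator: it averages over z and multiplies the coordinates of σ by independent signs of mean t.

**Lemma 5.1.** For large n, the labels can be chosen so that

$$\max_{y\in Y_n}\big|\langle\xi(y),\xi(gy)\rangle-t^{|g|}\big|\to0\quad\text{for each }g\in\Gamma, \tag{5.1}$$

$$\|M_n-N_n\|_2\le\varepsilon:=Cd^{-1/2}(\log d)^{3/2}, \tag{5.2}$$

where C is an absolute constant.

*Proof.* Choose all the signs c_j(e) independently, each with mean t. We show that both properties hold with probability tending to 1.

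*Property (5.1).* Suppose that |g| is less than half the girth of Z_n. Then ⟨ξ(z,σ), ξ(g(z,σ))⟩ does not depend on σ, and it is an average of m independent signs of mean t^{|g|}. By Hoeffding's inequality, it deviates from its mean by more than m^{-1/8} with probability at most 2 exp(−m^{3/4}/2). There are at most |Z_n|² such pairs (z,g), so a union bound applies.

*Property (5.2).* Decompose ℓ²(Y_n) according to the characters χ ⊂ {1, …, m} of the cube. On the χ summand, dM_n is the adjacency matrix of Z_n signed by Π_{j∈χ} c_j(e). This matrix is t^{|χ|} times the unsigned adjacency matrix, plus a symmetric matrix H_χ. The entries of H_χ on the edges are independent and centred, and each ranges over an interval of length 2.

Put α = 4√(d log d). By [LPS] and [BL], it suffices to prove

$$|\langle H_\chi1_U,1_V\rangle|\le\alpha\sqrt{|U||V|} \tag{5.3}$$

for all χ and all disjoint U and V. By summing over components and using Cauchy–Schwarz, we may assume that U ∪ V is connected. Let k = |U ∪ V|.

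Suppose first that k ≤ m. Let G be the adjacency matrix of the subgraph induced on U ∪ V. If 2j is less than the girth, closed walks of length 2j lift to closed walks in the d-regular tree. Hence

$$\|G\|_2^{2j}\le\operatorname{Tr}G^{2j}\le m(2\sqrt d)^{2j}.$$

We can take j of order log|Z_n|, so ‖G‖_2 ≤ 3√d for large n. The entries of H_χ have modulus at most 2, so (5.3) holds for every choice of labels.

Now suppose that k > m. At most d·min(|U|,|V|) edges join U to V. By Hoeffding's inequality, (5.3) fails with probability at most

$$2\exp(-\alpha^2k/4d)=2d^{-4k}.$$

There are at most |Z_n| d^{2k} connected sets of size k, as one sees by walking around a spanning tree. Each has 2^k partitions, and there are 2^m characters. Since |Z_n| ≤ 2^m, the total failure probability is at most Σ_{k>m} 2(8/d²)^k. This tends to zero. ∎

Fix such labels, and discard finitely many n. By (5.2), the graphs Y_n are connected. Put M = ⊕ M_n.

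**Lemma 5.2.** The number t/2 is not in the spectrum of M on ℓ². The spectral projection P = 1_{(t/2,∞)}(M) is a limit of polynomials in M for the norm max(‖·‖_2, ‖·‖_r).

*Proof.* Let q ∈ {2, r}. Since ‖M_n − N_n‖_∞ ≤ 2, interpolation gives ‖M_n − N_n‖_q ≤ 2ε^{2/r}. Bonami's inequality gives ‖Π_j‖_q ≤ (r−1)^{j/2}. So, with N'_n = Π_0 + tΠ_1,

$$\|M_n-N'_n\|_q\le2\varepsilon^{2/r}+C_rt^2=o(t)\qquad(d\to\infty),$$

uniformly in n. The last step uses r < p_0.

If Re ζ = t/2, then

$$(\zeta-N_n')^{-1}=\frac{\Pi_0}{\zeta-1}+\frac{\Pi_1}{\zeta-t}+\frac{1-\Pi_0-\Pi_1}{\zeta}$$

has norm at most C_r/t on ℓ^q. For large d it follows that ζ − M is invertible in the Banach algebra of matrices bounded on both ℓ² and ℓ^r.

The line Re ζ = t/2 is connected and unbounded. So it also avoids the spectrum of M in the closed unital subalgebra generated by M. The Riesz idempotent for Re ζ > t/2 belongs to that subalgebra, and it equals P. ∎

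### 5.2 The space

Enumerate the rational triples 2 < r < p_0 < p. For the j-th triple, construct the graphs above and multiply their metrics by j. Let X be a coarse disjoint union of all these finite spaces. It has bounded geometry, because at scale R only the families with j ≤ R have edges.

Fix one triple and its family (Y_n). Regard M and P as matrices on X × ℕ, supported on (⊔ Y_n) × {1}. By Lemma 5.2, P ∈ B^{r,2}(X). Hence [P] ∈ im c_{r,2}.

**Proposition 5.3.** No nonzero multiple of [P] lies in im c_{p,2}.

This proves Theorem C. Indeed, the images decrease as the exponent increases, and between any two exponents there is a rational triple. The rest of this section proves the proposition.

### 5.3 A family of representations

We use the deformation of the regular representation λ of Γ due to Julg–Valette [JV] and Pytlik–Szwarc [PS].

For g ≠ e, let ḡ be the reduced word g with its last letter deleted. Define Qδ_g = δ_ḡ and Qδ_e = 0. For 0 ≤ s ≤ t, let Δ_s be diagonal, with entry 1 at e and √(1−s²) elsewhere. On finitely supported functions, put

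$$L_s=\Delta_s(1-sQ)^{-1},\qquad\eta_g^s=L_s\delta_g,\qquad\pi_s(g)=L_s\lambda(g)L_s^{-1}.$$

Summing a geometric series over the common initial segments of g and h gives

$$\langle\eta_g^s,\eta_h^s\rangle=s^{|g^{-1}h|}.$$

Since π_s(g)η_h^s = η_{gh}^s, each π_s extends to a unitary representation on ℓ²(Γ) by real matrices. Clearly π_0 = λ.

Let F_R be the ball of radius R about e. The vectors η_h^s with h ∈ F_R span ℓ²(F_R). We need two further facts.

**(π1)** The matrix π_s(g) − λ(g) has finitely many nonzero entries, all in columns indexed by F_{|g|}.

To see this, let |h| > |g|. The last letter of h survives in gh. Since L_s^{-1}δ_h = (δ_h − sδ_{h̄})/√(1−s²), it follows that π_s(g)δ_h = δ_{gh}.

**(π2)** On ℓ^p(Γ), the transpose L_s^⊤ is bounded, invertible and norm-continuous in s ∈ [0,t], and

$$\pi_s(g)=(L_s^{\top})^{-1}\lambda(g)L_s^{\top}.$$

Indeed, Hölder's inequality gives ‖Q‖_{p'} ≤ d^{1/p}, and t d^{1/p} < 1 because p > p_0. So L_s is bounded, invertible and norm-continuous on ℓ^{p'}(Γ). Now use π_s(g) = π_s(g^{-1})^⊤.

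### 5.4 Twisting the Roe algebras

Let T ∈ 𝒞. For large n, no entry of T joins Y_n to its complement. Moreover, the restriction of T to Y_n is uniquely a sum Σ_{|g|≤R} T_g, where T_g is supported on the blocks (gy, y) and R does not depend on n. Define a matrix on Y_n × ℕ × Γ by

$$\Phi_s(T)_n=\sum_gT_g\otimes\pi_s(g).$$

The girths tend to infinity, so Φ_s preserves products and adjoints apart from finitely many n. By (π1), Φ_s(T)_n − Φ_0(T)_n is a finite matrix.

**Lemma 5.4.** For T ∈ 𝒞:

- (a) limsup_n ‖Φ_0(T)_n‖_q ≤ 2‖T‖_q for every q;
- (b) Φ_s(T)_n = (1 ⊗ L_s^⊤)^{-1} Φ_0(T)_n (1 ⊗ L_s^⊤) on ℓ^p, for 0 ≤ s ≤ t;
- (c) limsup_n ‖Φ_t(T)_n‖_2 ≤ 3‖T‖_2.

*Proof.* (a) The orbits of the diagonal action of Γ on Y_n × Γ are trees covering Y_n, and Φ_0(T)_n is the lift of T to these trees.

A tree has asymptotic dimension at most one. So it can be partitioned into two sets, each a union of uniformly bounded pieces at mutual distance more than 2R. For large n, the R-neighbourhood of each piece embeds in Y_n. The lift therefore has norm at most ‖T‖_q on vectors supported in one piece. Within each of the two sets, the R-neighbourhoods of the pieces are disjoint. This proves (a).

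(b) This follows from (π2).

(c) For a fixed ball F, define

$$\Theta_F:\ell^2(Y_n\times\mathbb N)\otimes\ell^2(F)\to\ell^2(Y_n\times\mathbb N)\otimes\mathbb C^m,\qquad \delta_{(y,i)}\otimes\eta^t_h\mapsto\delta_{(y,i)}\otimes\xi(h^{-1}y).$$

By (5.1), the Gram matrix of (ξ(h^{-1}y))_{h∈F} converges to that of (η_h^t)_{h∈F}, uniformly in y. Hence ‖Θ_F^*Θ_F − 1‖ → 0.

Since (gh)^{-1}gy = h^{-1}y, on the domain of Θ_{F_R} we have

$$\Theta_{F_{2R}}\Phi_t(T)_n=(T\otimes1)\Theta_{F_R}.$$

So limsup_n ‖Φ_t(T)_n 1_{F_R}‖_2 ≤ ‖T‖_2. By (π1), Φ_t(T)_n and Φ_0(T)_n agree on the columns outside F_R. Now apply (a). ∎

### 5.5 Proof of Proposition 5.3

For q ∈ {2, p} put

$$\mathfrak B_q=\prod_n\mathcal B\big(\ell^q(Y_n\times\mathbb N\times\Gamma)\big)\Big/c_0,$$

the bounded sequences modulo those tending to zero in norm. Let 𝔎_q be the ideal given by sequences of compact operators.

An idempotent over the unitization of 𝔎_q lifts to idempotents for large n. Taking their classes in K_0 of the compact operators defines a homomorphism

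$$\operatorname{rk}:K_0(\mathfrak K_q)\to\prod_n\mathbb Z\Big/\bigoplus_n\mathbb Z.$$

By Lemma 5.4, Φ_t and Φ_0 extend to bounded homomorphisms B^q(X) → 𝔅_q whose difference lies in 𝔎_q. Define

$$\iota_q=\operatorname{rk}\circ[\Phi_t,\Phi_0]\quad\text{on }K_0(B^q(X)).$$

**Step 1: ι_p = 0.** By Lemma 5.4(a), (b) and (π2), the pairs (Φ_s, Φ_0), 0 ≤ s ≤ t, form a homotopy of quasi-homomorphisms on B^p(X). At s = 0 the two homomorphisms coincide.

**Step 2: ι_2 c_{p,2} = ι_p.** Let w be a weight. Define 𝔅_w and 𝔎_w as above for the norm max(‖·‖_p, ‖·‖_{2,w⊗1}), using the closure of the finite matrices in place of the compact operators. That closure has K_0 = ℤ, generated by a diagonal matrix unit. So rk is defined on K_0(𝔎_w), and it is compatible with the maps to 𝔎_p and 𝔎_2.

We have

$$\Phi_s(wTw^{-1})=(w\otimes1)\Phi_s(T)(w\otimes1)^{-1}.$$

So (Φ_t, Φ_0) is a quasi-homomorphism from A_w^{p,2} to 𝔅_w, with difference in 𝔎_w. By naturality, ι_2 (a_w)_* = ι_p (i_w)_*. The claim follows from (3.1).

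**Step 3: ι_2[P] has infinite order.** On C*(X), the maps Φ_0 and Φ_t are *-homomorphisms.

The operator Φ_0(M) is the Markov operator on a union of d-regular trees. So its norm is at most 2/√d, which is less than t/2. Thus Φ_0(P) = 0, and Φ_t(P) is a projection in 𝔎_2.

Let v be the tensor product of δ_e with the constant unit vector on Y_n × {1}. Then

$$\langle\Phi_t(M)_nv,v\rangle=\frac1d\sum_{\gamma\in S}\langle\eta^t_\gamma,\eta^t_e\rangle=t.$$

So the spectrum of the self-adjoint element Φ_t(M) meets [t, 1], and Φ_t(P) ≠ 0. Therefore Φ_t(P) lifts to a sequence of finite rank projections, infinitely many of them nonzero. Their ranks represent ι_2[P], which thus has infinite order.

By Steps 1 and 2, ι_2 vanishes on im c_{p,2}. With Step 3, this proves Proposition 5.3 and Theorem C. ∎

## 6. A counterexample for every p

We prove Theorem D. The congruence tower, the transcendental twist and the use of averaging are those of [OAI]. We arrange them along an interval rather than over a disc, and use interpolation to treat all p.

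### The space

Let G_j = SL_3(ℤ/2^j), with G_0 trivial. Choose a unit a ∈ ℤ_2 that is transcendental over ℚ, and put g = diag(a, a^{-1}, 1). The group SL_3(ℤ) × ⟨τ⟩ acts on Z(j,l) = G_j × ℤ/2^l by

$$\gamma(y,i)=(\gamma y,i),\qquad\tau(y,i)=(yg,i+1).$$

For n ≥ 2 consider the following *levels*, numbered 0, …, 2n:

$$Z(0,n),\ Z(1,n),\ \dots,\ Z(n,n),\ Z(n,n-1),\ \dots,\ Z(n,0).$$

Let X_n be the graph on their disjoint union with three kinds of edges:

- those given by a fixed finite symmetric generating set of SL_3(ℤ);
- those given by τ;
- those given by the reduction maps between consecutive levels.

The fibres of these reduction maps have at most 2⁹ points. So the X_n are connected graphs of uniformly bounded degree. Let X be their coarse disjoint union.

Level 0 of X_n is a cycle C_n of length 2^n. Let x ∈ KX_1(X) be the class given by the fundamental classes of all these cycles.

### The class x has infinite order

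The *charge* of an edge path is its signed number of τ-edges. We claim that for each R and all large n, every closed path of length at most R in X_n has charge zero.

Let k be the charge of such a path. Let j and l be the smallest parameters among the levels it visits. Project the path to Z(j,l). This gives γ y g^k = y in G_j and k ≡ 0 (mod 2^l), where |γ| ≤ R and |k| ≤ R.

If l = n and 2^n > R, then k = 0. If l < n, then j ≥ n − R, so

$$a^k+a^{-k}+1\equiv\operatorname{tr}(\gamma^{-1})\pmod{2^{n-R}}.$$

For k ≠ 0, the two sides are distinct 2-adic integers, by transcendence. There are finitely many pairs (γ, k), so this is impossible for large n. The claim follows.

Now fix a Rips scale R. For large n, P_R(X_n) is a component of P_R(X). Assign to each of its oriented edges the charge of a path of length at most R between the endpoints. By the claim for 3R, this is a well-defined integral 1-cocycle. Its value on C_n is 2^n.

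The corresponding map P_R(X_n) → S¹ pairs to ±2^n with the representative of x at scale R. So no nonzero multiple of x vanishes at any scale.

### The index of x

Let σ be the direct sum of the cyclic shifts on ℓ^p(C_n), extended by the identity. We check that μ_p(x) = ±[σ].

Let σ_k be the direct sum of the cyclic shifts on the k-th dyadic subdivisions of the cycles. Then σ_{k+1}σ_k^{-1} is an involution β exchanging pairs of neighbouring points. It is joined to 1 by the path

$$\tfrac12(1+\beta)+\tfrac12e^{i\theta}(1-\beta),\qquad0\le\theta\le\pi.$$

Concatenating gives a Lipschitz path of invertibles through σ = σ_0, σ_1, …, with propagation tending to zero. This path and its inverse are uniformly bounded on every ℓ^q. So it is an invertible over B_L^{p,p'}.

On each circle the path represents the fundamental class up to a common sign: its pairing with the coordinate unitary is the Bott index ±1 of the clock and shift matrices. Evaluation at zero gives μ_p(x) = ±[σ].

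### The index vanishes

Put W_n = Z(n,n), so that ℓ^p(W_n) = ℓ^p(G_n) ⊗ ℓ^p(ℤ/2^n). Let J be averaging over G_n, and let s be the cyclic shift of ℤ/2^n. Put e = J ⊗ 1. Right translation by g fixes the constants, so τe = eτ = J ⊗ s. Define

$$u_n=\tau e+1-e=J\otimes s+1-e.$$

Let H be the lazy random walk operator for the generators of SL_3(ℤ). By property (T), ‖H^k − e‖_2 ≤ κ^k with κ < 1 independent of n. The norms of H^k − e on ℓ¹ and ℓ^∞ are at most 2. By interpolation, H^k → e on ℓ^p, uniformly in n.

Let f_m be the reduction map from W_n to level m. Given sets Λ_n ⊂ {0, …, 2n}, place the index set ⊔_n (W_n × Λ_n) over X by (w,m) ↦ f_m(w). On it consider

$$u[\Lambda]=\bigoplus_n\bigoplus_{m\in\Lambda_n}u_n.$$

The maps f_m are equivariant, so τ has propagation at most 1 and H^k has propagation at most k. Hence u[Λ], extended by the identity, is invertible in the unitization of B^p(X).

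The bijection (w,m) ↦ (w,m+1) has propagation 1. It conjugates the element for Λ_n = {0, …, 2n−1} to the element for Λ_n = {1, …, 2n}. Cancelling their common summand in K_1 gives

$$\big[u[\{0\}]\big]=\big[u[\{2n\}]\big].$$

At level 0, the factor ℓ^p(G_n) lies inside a fibre, and J is a rank one idempotent of norm one. So the left side is [σ].

At level 2n, the factor ℓ^p(ℤ/2^n) lies inside a fibre. Write s = s's'' as a product of two reflections of the cycle. Then

$$u_n=(J\otimes s'+1-e)(J\otimes s''+1-e).$$

At this level s' and s'' have propagation zero. So u[{2n}] is a product of two involutions in the unitization of B^p(X). An involution has trivial K_1 class, so the right side is zero.

Thus μ_p(x) = 0 for every 1 < p < ∞. ∎
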